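\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{times}
\usepackage{amsthm,amsmath,amssymb}
\usepackage[ruled]{algorithm}
\usepackage{algorithmic}
\usepackage{hyperref}

\newcommand{\cP}{\mathcal{P}}
\newcommand{\cH}{\mathcal{H}}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}

\title{Short Proofs of Equilibrium Existence for Strategic Fair Division}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Br\^anzei, Caragiannis, Kurokawa, and Procaccia proved that every bounded \emph{generalized cut and choose (GCC)} protocol has approximate subgame perfect Nash equilibria, and has exact ones once its ties are broken suitably. They establish the two statements by separate arguments, one based on nested grids and the other on a theory of mediated games. Is this machinery needed?

We show that it is not. Approximate equilibria come from backward induction with nearly optimal moves. A single induction then takes their limit and produces both an exact equilibrium and the tie-breaking rule: a tie is sent to the branch that the approximate equilibria take. The argument is self-contained, and its only analytic tool is the Bolzano--Weierstrass theorem. It also shows that every limit of approximate equilibrium payoffs is an exact equilibrium payoff under some tie-breaking rule. Finally, we give a shorter proof that a GCC protocol can implement the contiguous envy-free allocations in Nash equilibrium.
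\end{abstract}

\section{Introduction}

What happens to a cake cutting protocol when the agents play it as a game? Before asking whether the outcome is fair, we need to know that the game has an equilibrium. Br\^anzei, Caragiannis, Kurokawa, and Procaccia~\cite{BCKP16} settled this for the class of \emph{generalized cut and choose (GCC)} protocols, which contains cut and choose, Dubins-Spanier, Even-Paz, and Selfridge-Conway.

A one-agent example, adapted from theirs, shows the difficulty. The agent, who values the cake uniformly, cuts at a point $z$. If $z<1$ it receives $[0,z]$, and otherwise it receives nothing. No cut is optimal, so there is no exact equilibrium. But cutting at $1-1/k$ is optimal up to $1/k$, and these cuts suggest a repair. They converge to the tie $z=1$, and all of them take the branch in which the agent gets a piece. If the tie is sent to that branch too, then $z=1$ is an equilibrium.

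Our goal is to show that the same repair works for every GCC protocol and any number of agents, and that verifying this takes less than a page.

\subsection{Model and Results}

In Section~\ref{sec:model} we recall the model of~\cite{BCKP16}. In Section~\ref{sec:exist} we reprove its two existence theorems, with no added assumptions.
\begin{itemize}
\item Every bounded GCC protocol has an $\epsilon$-subgame perfect Nash equilibrium ($\epsilon$-SPNE) for every $\epsilon>0$ (Theorem~\ref{thm:existence}). A few lines of standard backward induction replace the grids and order-preserving maps of the original proof.
\item For any valuations, the ties of such a protocol can be broken so that an exact SPNE exists (Theorem~\ref{thm:ties}). The new proof of this theorem is our main contribution. The original proof defines mediated games, proves compactness, closedness, and existence lemmas for them by three inductions, and then encodes the protocol as a mediated game. We deduce the theorem from the approximate case by one induction on the protocol's own tree.
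\end{itemize}

In Section~\ref{sec:ef} we turn to fairness. We observe that our exact equilibria inherit proportionality from the original protocol, and we shorten the proof of the remaining theorem of~\cite{BCKP16}, on envy-free Nash equilibria (Theorem~\ref{thm:ef}).

\subsection{Related Work}

The model and the three theorems, apart from the last sentence of Theorem~\ref{thm:ties}, are due to Br\^anzei et al.~\cite{BCKP16}. Like Goldberg and Iaru~\cite{GI21}, we treat \emph{If-Else} statements as nodes of the protocol tree.

Approximate equilibria are known to exist far more generally. Carmona~\cite{Car05} obtains them in bounded perfect information games that are continuous at infinity, by rounding the payoffs, and his result covers Theorem~\ref{thm:existence}. Our Lemma~\ref{lem:stable} is the folklore one-deviation principle with an error term. We claim no novelty for it; its role is to supply the input to the limit argument.

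Exact equilibria of \emph{continuous} perfect information games were constructed by Harris~\cite{Har85} and by Hellwig and Leininger~\cite{HL87}. Closest to our approach are Hellwig, Leininger, Reny, and Robson~\cite{HLRR90}, who obtain equilibrium paths as limits from discretized games, and B\"orgers~\cite{Bor91}, who studies the upper hemicontinuity of equilibrium outcomes. From this literature we borrow the device of approximating each deviation and passing to a subsequence that depends on it; the device also appears in the closedness lemma of~\cite{BCKP16}. Reading a tie-breaking rule off a limit goes back to the endogenous sharing rules of Simon and Zame~\cite{SZ90}, for mixed equilibria of simultaneous games. GCC games are discontinuous and we need pure equilibria, so these results do not apply as stated, and we invoke none of them. Our simplification is to take the limit of approximate equilibria of the \emph{unmodified, discontinuous} game. Then no auxiliary game has to be built, and no separate argument is needed to show that a best move exists.

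\section{The Model}
\label{sec:model}

The cake is $[0,1]$ and the agents are $N=\{1,\ldots,n\}$. Agent $i$ has a valuation $V_i$ given by a non-negative continuous density, with $V_i([0,1])=1$. We call $V_i$ \emph{strictly positive} if its density is. We write $[a,b]$ for the closed segment between $a$ and $b$, and regard intervals that share only an endpoint as disjoint. An allocation $X=(X_1,\ldots,X_n)$ of disjoint pieces is \emph{proportional} if $V_i(X_i)\geq 1/n$ for all $i$, \emph{envy-free} if $V_i(X_i)\geq V_i(X_j)$ for all $i,j$, and \emph{contiguous} if every $X_i$ is an interval.

\subsection{Generalized Cut and Choose Protocols}

A GCC protocol refers to cuts by symbolic names. The endpoints $0$ and $1$ count as cuts made in advance. A protocol with a bounded number of steps is a finite rooted tree, of height at most $T\geq 1$, with three kinds of internal nodes. Below, $S$ is a finite nonempty list of intervals whose endpoints are earlier cuts.
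\begin{itemize}
\item \emph{$i$ Cuts in $S$}: agent $i$ makes a new cut at any point of an interval of $S$. The node has one child.
\item \emph{$i$ Chooses from $S$}: agent $i$ takes one interval of $S$. The node has a child for each interval.
\item \emph{If-Else}: the protocol tests whether $a\leq b$, for two earlier cuts $a$ and $b$. The node has a child for each answer.
\end{itemize}
This form loses no generality. Conditions on past choices are recorded by the tree itself, and any condition on the order of the cuts can be evaluated by a sequence of tests $a\leq b$.

An \emph{informed} protocol may replace the test $a\leq b$ at a node $t$ with
\[
a<b,\quad\text{or}\quad a=b\text{ and the history so far belongs to }\cH_t,
\]
where $\cH_t$ is an arbitrary set of histories. A protocol obtained from $\cP$ in this way is \emph{equivalent to $\cP$ up to tie-breaking}. To specify one, it suffices to pick a branch at each history where a test is tied.

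\subsection{The Game}

A protocol and the valuations induce a game of perfect information. A \emph{history} is a pair $h=(t,x)$ that can arise in an execution, where $t$ is the current node and the vector $x$ lists the locations of the cuts made so far. Since the protocol is a tree, this pair determines all earlier events. A \emph{successor} of $h$ is a history that can follow it in one step.

At a leaf $t$, the utility $u_i(t,x)\in[0,1]$ of agent $i$ is its value for the pieces it chose. The endpoints of these pieces are fixed coordinates of $x$ (or $0$, or $1$), so \emph{$u_i(t,x)$ is continuous in $x$ for each leaf $t$}.

A strategy profile $\sigma$ selects a successor $\sigma(h)$ at every history $h$ where an agent moves. At an \emph{If-Else} node we let $\sigma(h)$ be the successor dictated by the protocol. Let $U^\sigma(h)\in[0,1]^n$ be the payoff vector reached by following $\sigma$ from $h$. Thus $U^\sigma=u$ at leaves, and $U^\sigma(h)=U^\sigma(\sigma(h))$ elsewhere.

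The profile is a \emph{Nash equilibrium (NE)} if no agent gains by changing its own strategy. It is an \emph{$\epsilon$-SPNE} if, starting from any history, no agent gains more than $\epsilon$ by doing so. An \emph{SPNE} is a $0$-SPNE.

\section{Existence of Equilibria}
\label{sec:exist}

Backward induction fails for GCC protocols because an agent may have no best cut. We first settle for nearly best cuts, and then let the error tend to zero.

\subsection{Approximate SPNE}

\begin{theorem}
\label{thm:existence}
Let $\cP$ be a GCC protocol with a bounded number of steps. For all valuations $V_1,\ldots,V_n$ and all $\epsilon>0$, the induced game has an $\epsilon$-SPNE.
\end{theorem}

The proof appears in Appendix~\ref{app:existence}. Working up from the leaves, each agent picks a move within $\epsilon/T$ of the supremum available to it. A deviator collects at most $T$ such errors.

\subsection{Informed Tie-Breaking}

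\begin{theorem}
\label{thm:ties}
Let $\cP$ be a GCC protocol with a bounded number of steps. For all valuations $V_1,\ldots,V_n$, some informed protocol $\cP'$, equivalent to $\cP$ up to tie-breaking, induces a game with an SPNE. Moreover, if $\epsilon_k\to0$ and the payoff vectors of a sequence of $\epsilon_k$-SPNE of $\cP$ converge to $w$, then $\cP'$ and the SPNE can be chosen to have payoff vector $w$.
\end{theorem}

The proof appears in Appendix~\ref{app:ties}. Each history of the new game is shadowed by a sequence of histories of $\cP$ that converges to it. The agents and the protocol both do the limit of what the approximate equilibria do at the shadows. For the protocol, this can contradict a test only when the test is tied. If an agent deviates, we copy the deviation in the shadows. There it gains a vanishing amount, so in the limit it gains nothing.

The construction also guarantees that every history of $\cP'$ is a limit of histories of $\cP$ at the same node. Hence the new tie-breaking cannot make the protocol ill-formed. For instance, if $\cP$ never hands out overlapping pieces, neither does $\cP'$.

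\section{Fair Equilibria}
\label{sec:ef}

Suppose that $\cP$ is proportional, meaning that each agent has a strategy that secures $1/n$ against any play of the others. As noted in~\cite{BCKP16}, an $\epsilon$-SPNE of $\cP$ then gives each agent at least $1/n-\epsilon$. Our exact equilibrium has a limit of such payoff vectors as its payoff, so its outcome is exactly proportional. There is no need to check that the new tie-breaking rule preserves the agents' guarantees.

For envy-freeness, Br\^anzei et al.\ prove the following implementation result.

\begin{theorem}
\label{thm:ef}
There is a GCC protocol whose NE outcomes, for all strictly positive valuations $V_1,\ldots,V_n$, are exactly the contiguous envy-free allocations of the entire cake.
\end{theorem}

The proof, in Appendix~\ref{app:ef}, keeps the idea of their Thieves Protocol: an envious agent can profitably steal, but no theft is ever optimal. We simplify it in three ways. Agent 1 does not assign the pieces, a theft takes a single cut, and one agent punishes every unexpected proposal.

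\appendix

\section{Proof of Theorem~\ref{thm:existence}}
\label{app:existence}

\begin{definition}
A profile $\sigma$ is \emph{$\delta$-stable} if $U_i^\sigma(g)\leq U_i^\sigma(h)+\delta$ whenever agent $i$ moves at $h$ and $g$ is a successor of $h$.
\end{definition}

\begin{lemma}
\label{lem:stable}
For every $\delta\geq0$, a $\delta$-stable profile of a (possibly informed) protocol is a $T\delta$-SPNE.
\end{lemma}

\begin{proof}
Let agent $i$ deviate from $\sigma$ in any way, starting at $h_0$, and let $h_0,\ldots,h_m$ be the resulting play, so that $m\leq T$. Along this play, $U_i^\sigma$ increases by at most $\delta$ at each move of $i$ and is unchanged at every other step. Hence $u_i(h_m)=U_i^\sigma(h_m)\leq U_i^\sigma(h_0)+T\delta$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:existence}]
Let $\delta=\epsilon/T$, and define $\sigma$ from the leaves of $\cP$ upward. If agent $i$ moves at $h$, the numbers $U_i^\sigma(g)\in[0,1]$ are already defined for all successors $g$ of $h$. Let $\sigma(h)$ be a successor that comes within $\delta$ of their supremum. Then $\sigma$ is $\delta$-stable, and Lemma~\ref{lem:stable} applies.
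\end{proof}

\section{Proof of Theorem~\ref{thm:ties}}
\label{app:ties}

Fix $\epsilon_k\to0$ and an $\epsilon_k$-SPNE $\sigma^k$ of $\cP$ for each $k$, and write $U^k$ for $U^{\sigma^k}$. Each $\sigma^k$ is $\epsilon_k$-stable, since changing a single move is a deviation.

We write $h^k\to(t,x)$ if $h^k=(t,x^k)$ and $x^k\to x$. The limit need not be a history of $\cP$, but the protocol can still be run from node $t$ with cuts $x$. The tree is finite, and cuts and payoffs lie in $[0,1]$, so every sequence of histories or of payoff vectors has a convergent subsequence.

\begin{lemma}
\label{lem:limit}
Let $h^k$ be histories of $\cP$ such that $h^k\to h$ and $U^k(h^k)\to w$, as $k$ runs through an infinite set $K$. Then ties can be broken in the game starting at $h$ so that it has a $0$-stable profile with payoff vector $w$, and all of its histories are limits of histories of $\cP$.
\end{lemma}

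\begin{proof}
When the conclusion holds, we say that $h$ is \emph{solved with payoff $w$}. Write $h=(t,x)$ and $h^k=(t,x^k)$. We use induction on the height of the subtree rooted at $t$. If $t$ is a leaf, then $w=\lim u(t,x^k)=u(t,x)$ by continuity, and we are done.

Otherwise, let $g^k=\sigma^k(h^k)$, and shrink $K$ so that $g^k\to g$ for some $g$. Since $U^k(g^k)=U^k(h^k)\to w$, the induction hypothesis solves $g$ with payoff $w$. There are two cases.

\medskip
\emph{Case 1: $t$ tests whether $a\leq b$.} If $a<b$ or $a>b$ holds at $x$, then the same inequality holds at $x^k$ for all large $k\in K$, so the test leads from $h$ to $g$. If $a=b$ at $x$, we break the tie at $h$ in favor of $g$. Either way $g$ is the only successor of $h$, so $h$ is solved with payoff $w$.

\medskip
\emph{Case 2: agent $i$ moves at $t$.} Then $g$ is a successor of $h$. This is immediate at a \emph{Choose} node. At a \emph{Cut} node it holds because $S$ consists of finitely many closed intervals, whose endpoints at $h^k$ converge to those at $h$. We let agent $i$ move to $g$.

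Consider any other successor $f$ of $h$. There are successors $f^k$ of $h^k$ with $f^k\to f$. Indeed, if $f$ chooses the $j$th interval of $S$, let $f^k$ do the same; if $f$ cuts at a point $z$ of the $j$th interval, let $f^k$ cut at the point nearest to $z$ in the $j$th interval at $h^k$. Take an infinite set $K_f\subseteq K$ along which $U^k(f^k)$ converges, say to $w^f$. The induction hypothesis solves $f$ with payoff $w^f$, and the stability of $\sigma^k$ gives
\[
w^f_i=\lim_{k\in K_f}U^k_i(f^k)\;\leq\;\lim_{k\in K_f}\bigl(U^k_i(h^k)+\epsilon_k\bigr)=w_i. \tag{$*$}
\]
The games starting at different successors of $h$ have no history in common, so their tie-breaking rules and profiles can be combined. The combined profile has payoff $w$. It is $0$-stable at $h$ by $(*)$, and after $h$ by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ties}]
Theorem~\ref{thm:existence} provides the profiles $\sigma^k$, for instance with $\epsilon_k=1/k$. Let $h$ be the initial history, and let $w$ be any subsequential limit of $U^k(h)$. Lemma~\ref{lem:limit}, applied with $h^k=h$, yields a tie-breaking rule, that is, an informed protocol $\cP'$ equivalent to $\cP$ up to tie-breaking. It also yields a $0$-stable profile of $\cP'$ with payoff vector $w$, which is an SPNE by Lemma~\ref{lem:stable}. The argument applies to any sequence of $\epsilon_k$-SPNE with $\epsilon_k\to0$, which proves the last claim as well.
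\end{proof}

\section{Proof of Theorem~\ref{thm:ef}}
\label{app:ef}

We use Algorithm~\ref{alg:thieves}, in which $c_0=0$, $c_n=1$, and $I_j=[c_{j-1},c_j]$. An agent can always decline to steal by cutting at $0$.

\begin{algorithm}[ht]
\caption{A simplified Thieves Protocol.}
\label{alg:thieves}
\begin{algorithmic}
\FOR{$j=1,\ldots,n-1$}
  \STATE agent $1$ \emph{Cuts} in $\{[c_{j-1},1]\}$ // @$c_j$
\ENDFOR
\FOR{$i=2,\ldots,n,1$}
  \STATE agent $i$ \emph{Cuts} in $\{[0,1]\}$ // @$z_i$
  \IF{$c_{j-1}<z_i<c_j$ for some $j$}
    \STATE agent $i$ \emph{Chooses} from $\{[z_i,c_j]\}$ // \textit{agent $i$ steals}
    \STATE \textbf{exit} // \textit{the other agents get nothing}
  \ENDIF
\ENDFOR
\FOR{$i=1,\ldots,n$}
  \STATE agent $i$ \emph{Chooses} from the intervals $I_j$ that have not been taken
\ENDFOR
\end{algorithmic}
\end{algorithm}

\begin{proof}[Proof of Theorem~\ref{thm:ef}]
Consider an NE. Nobody steals on the equilibrium path, because by strict positivity a thief would gain by moving $z_i$ slightly to the left. So every agent gets a turn to steal, and the outcome is a contiguous allocation of the entire cake. If agent $i$ preferred some $I_j$ to its own piece, it would gain by stealing with $z_i$ just to the right of $c_{j-1}$. Hence the outcome is envy-free.

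Conversely, let $X$ be a contiguous envy-free allocation of the entire cake. Define a profile as follows. Agent 1 places the cuts $c_j$ at the boundaries between the pieces of $X$. If the cuts are placed in any other way, agent 2 steals, which is possible because some $I_j$ has positive length. In all other situations the agents decline to steal. In the last round, agent $i$ takes $X_i$ if it is available, and any remaining interval otherwise. The outcome is $X$.

If agent 1 changes the cuts $c_j$ (which requires $n\geq2$), it gets nothing. After any other unilateral deviation, the intervals $I_j$ are still the pieces of $X$, and the deviating agent $i$ receives a subset of one of them. By envy-freeness, this is worth at most $V_i(X_i)$ to it. The profile is therefore an NE.
\end{proof}

\end{document}
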